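\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{note}{Note}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

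\begin{document}
\title[Spectral data on non-K\"ahler elliptic surfaces]
{Spectral data and bundles of arbitrary rank on non-K\"ahler elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify holomorphic vector bundles of any rank on minimal non-K\"ahler
elliptic surfaces by spectral data. Multiple fibres, jumps and arbitrary
spectral covers are all allowed. When the horizontal part of the spectral cover
is reduced, we prove that the bundles with a given determinant and cover form an
equidimensional stack, and we determine its irreducible components. This extends,
and in one case corrects, the description by Prym varieties that
Br\^{\i}nz\u{a}nescu and Moraru obtained for smooth covers in rank two.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle on an elliptic fibration can be studied through its restrictions
to the fibres. These are recorded by a divisor in the relative Jacobian, the
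spectral cover, and the classification problem is to describe all bundles with a
given cover. If the fibration has a section and the bundles are regular on every
fibre, they correspond to line bundles on the cover \cite{FMW}. A non-K\"ahler
elliptic surface $X\to B$ has no section, it may have multiple fibres, and
bundles on it may be unstable on some fibres, which are called jumps.

For these surfaces, the basic result is due to Br\^{\i}nz\u{a}nescu and Moraru
\cite{BM2}: rank-2 bundles with fixed determinant and a fixed smooth irreducible
spectral cover $C$ are parametrised by finitely many copies of $\Prym(C/B)$.
Br\^{\i}nz\u{a}nescu, Halanay and Trautmann \cite{BHT} later treated arbitrary
rank in the absence of multiple fibres. They proved a twisted derived equivalence
and classified bundles without jumps up to fibrewise S-equivalence. Jumps in rank
two are analysed in \cite{BH,Mo,BM2,BM3}. On Kodaira surfaces, Boulter \cite{Bou}
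describes the stably irreducible rank-2 sheaves whose cover has one jump, and
Ballico and Gasparim \cite{BG} study the occurrence of jumps in higher rank on
Hopf surfaces.

Our main result, Theorem \ref{main}, removes the restrictions on the rank and on
the cover. Every bundle is obtained in a unique way from a parabolic sheaf on the
horizontal part $C$ of its cover $S$, together with one quotient sheaf for each
jump. A jump of multiplicity $\mu$ in rank $r$ has a discrete invariant, which is
a partition of $\mu$ with parts in $r-1$ colours. We determine exactly which
invariants occur, and show that the jumps with a given invariant form a connected
manifold of dimension $r\mu$.

If $C$ is reduced, with any singularities and in any position with respect to
the multiple fibres and the jumps, we show that the stack of bundles with fixed
determinant and cover $S$ has pure dimension $-\chi(\cO_S)-g(B)$, and we list its
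irreducible components. They are indexed by the product of $\pi_0\Prym(C/B)$ and
an explicit finite set for each $b\in B$. For instance, if the fibre over $b$ has
multiplicity $m$ prime to $r$ and carries a jump of multiplicity $\mu\geq0$, this
set has
\[
\frac{p_{r-1}(\mu)}{m}\prod_i\binom{\lambda_i+m-1}{\lambda_i}
\]
elements. Here $\sum_\mu p_{r-1}(\mu)q^\mu=\prod_{d\geq1}(1-q^d)^{1-r}$, and the
$\lambda_i$ generalise the ramification indices of $C$ over $b$. In rank two we
recover the theorem of \cite{BM2} when no multiple fibre lies over a branch point
of $C$; otherwise, the number of Prym varieties given there has to be changed
(Remark \ref{ranktwo}). For non-reduced $C$ the classification by spectral data
still holds, but we do not list the components. We prove instead that there are
then always infinitely many, even up to the action of the Prym group.

Several of our tools come from earlier work. Jumps are removed by the elementary
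modifications of \cite{F}. The link between multiple fibres and parabolic
structures goes back to Bauer \cite{Ba} (see also \cite{Bi,KaL}). Sheaves along a
fibre are organised by the Jordan stratification of Mozgovoy and Schiffmann
\cite{MS}, as used by Bozec \cite{Boz}. Parabolic sheaves on a planar curve are
locally described by affine Springer fibres. Their equidimensionality goes back
to Kazhdan and Lusztig \cite{KL}, and the combinatorial objects of our
Proposition \ref{planar} already appear in the point counts of Kivinen and Tsai
\cite{KT} over finite fields. We give a direct geometric proof of that
proposition, using blow-ups of the kind familiar from parabolic spectral
correspondences \cite{DDP}.

The next section associates to each bundle a canonical bundle without jumps and
defines the spectral cover. The third section constructs a twisted Fourier-Mukai
transform in the presence of multiple fibres, and the fourth applies it to
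bundles without jumps. Jumps are classified in the fifth section, and the main
theorem is proved in the last.

\section{Holomorphic vector bundles}

Throughout, $\pi:X\to B$ is a minimal non-K\"ahler elliptic surface over a curve
of genus $g$, with general fibre $T$. We put $T^*=\Pic^0(T)$ and
$J(X)=B\times T^*$. For $b\in B$, we write $\pi^*b=m_bF_b$ with $F_b$ reduced,
and $\ell_b=\{b\}\times T^*$. The index $b$ is dropped when it is fixed.

\subsection{Fibres and line bundles}\label{fibres}
We use the following facts (see \cite{Br} and \cite[Section 2]{BM1}). The surface
$X$ is obtained from $B\times T$ by logarithmic transformations. It is thus a
principal $T$-bundle away from the multiple fibres, and over a small disc $D$
with coordinate $t$ centred at $b$ it has the form
\begin{equation}\label{chart}
(\widetilde D\times T)/\ZZ_m,\qquad (z,x)\mapsto(e^{2\pi i/m}z,\,x+x_0),\qquad t=z^m,
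\end{equation}
where $\widetilde D$ is a disc and $x_0\in T$ has order $m$. In particular,
$\pi^{-1}(D)$ is a neighbourhood of the zero section in the total space of
$N=\cO_X(F)|_F$. The bundle $N$ has order $m$ and generates the kernel of the
isogeny $\Pic^0(F)\to T^*$.

The class of $F$ in $H^2(X,\ZZ)$ is torsion, so every bundle on $X$ has degree
zero on $F$. The line bundles that are trivial on the general fibre form the
group generated by $\pi^*\Pic(B)\cong\Pic(B)$ and the $\cO_X(F_b)$. Such a line
bundle therefore comes from $B$ if and only if it is trivial on every $F_b$.

By \cite{At,Mu}, semistable bundles of degree zero on $F$ form a category
equivalent to that of torsion sheaves on $\Pic^0(F)$. If $V$ is such a bundle,
let $\kappa_1(L)\geq\kappa_2(L)\geq\cdots$ be the lengths of the cyclic summands
of the stalk at $L$ of the corresponding torsion sheaf. The number of these
summands is $\hom(L,V)=\hom(V,L)$. We set
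\begin{equation}\label{rho}
\rho_V(d)=\sum_{L\in\Pic^0(F)}\ \sum_{i\leq d}\kappa_i(L).
\end{equation}
The bundle $V$ is {\em regular} if all the stalks are cyclic, that is, if
$\rho_V(1)=\rk V$.

\subsection{Removing the jumps}
A bundle $E$ on $X$ has a {\em jump} over $b$ if $E|_{F_b}$ is not semistable.
Call a coherent sheaf $Q$, supported on finitely many fibres, {\em positive} if
every non-zero quotient of $Q$ has $\chi>0$. Positivity is preserved by
quotients, extensions and twists by $\cO_X(\pm F_b)$. Hence a sheaf $Q$ supported
on $F$ is positive if and only if $Q|_F$ is. By Riemann-Roch and \cite{At}, an
$\cO_F$-module $W$ is positive if and only if $\Hom(W,L)=0$ for all
$L\in\Pic^0(F)$. In that case
\begin{equation}\label{vanishing}
\Ext^1_F(V,W)=\Hom(W,V)^*=0
\end{equation}
for every semistable $V$ of degree zero. A torsion sheaf on a surface is
{\em pure} if it has no non-zero subsheaf with finite support.

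\begin{proposition}\label{hull}
Every vector bundle $E$ on $X$ is contained in a vector bundle $E'$ without jumps
such that $Q=E'/E$ is positive. The assignment $E\mapsto(E'\to Q)$ is an
equivalence between vector bundles on $X$ and pairs consisting of a bundle
without jumps and a pure positive quotient of it.
\end{proposition}

\begin{proof}
Consider all bundles $E'\supset E$ with positive quotient $Q$. Since fibres are
torsion classes, $c_1(E')^2=c_1(E)^2$ and $c_2(E')=c_2(E)-\chi(Q)$. Every rank-$r$
bundle on a non-algebraic surface satisfies $2rc_2\geq(r-1)c_1^2$ \cite{BaL}, so
we can choose $E'$ with $\chi(Q)$ maximal. If some $E'|_F$ were unstable, it would
have a semistable subbundle $A$ of positive degree. The inverse image of
$A\otimes N$ in $E'(F)$ would be locally free and an extension of $A\otimes N$ by
$E'$, contradicting maximality.

Let $G\subset G'$ be a second inclusion of the same kind. A morphism $E\to G$
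extends uniquely to $E'\to G'(Z)$ for some effective divisor $Z$ supported on
fibres. The sheaf $G'(Z)/G'$ is an iterated extension of semistable bundles of
degree zero on fibres, so it receives no non-zero map from $Q$. Thus $E'$ maps
into $G'$, which proves uniqueness and functoriality. Finally, by the
Auslander-Buchsbaum formula, the kernel of $E'\to Q$ is locally free if and only
if $Q$ is pure.
\end{proof}

We write $Q=\bigoplus_bQ_b$, with $Q_b$ supported on $F_b$, and call
$\mu_b=\chi(Q_b)$ the {\em multiplicity} of the jump over $b$.

\subsection{The spectral construction}
Let $E$ have rank $r$, let $\widetilde E$ be its pullback to the chart
$\widetilde D\times T$ of \eqref{chart}, and let $\mathcal P$ be the Poincar\'e
bundle on $T\times T^*$. The derived direct image of
$\widetilde E\otimes\mathcal P^{-1}$ on $\widetilde D\times T^*$ is locally given
by a square matrix. For $E'$, the determinant of this matrix cuts out on each
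$\{z\}\times T^*$ the Jordan-H\"older factors of the corresponding restriction.
Its divisor is therefore the pullback of a divisor $C$ of degree $r$ over $D$.
The determinant divisor is additive in exact sequences, so passing from $E'$ to
$E$ adds $m\mu_b\{z=0\}$, which is the pullback of $\mu_b\ell_b$. We obtain the
{\em spectral cover}
\[
S_E=C+\sum_b\mu_b\ell_b\subset J(X),
\]
whose {\em horizontal part} $C$ is finite of degree $r$ over $B$. The
determinantal description shows that $S_E$ varies holomorphically with $E$.

\begin{note}
Up to inversion in $T^*$, this is the cover of \cite{BM1,BM2}. Over a multiple
fibre, these papers count the jump on $\widetilde D\times T$, where its
multiplicity is $m_b\mu_b$.
\end{note}

A line bundle $\delta$ is {\em compatible} with $C$ if, for general $b$, its
restriction to $F_b$ is the sum in $T^*$ of the points of $C\cap\ell_b$. This
holds for $\delta=\det E$. We denote by $\fM(\delta,S)$ the stack of bundles with
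determinant isomorphic to $\delta$ and spectral cover $S$; it is a closed
analytic substack of the stack of all bundles on $X$. Stacks are given their
reduced structure. At a simple bundle, the dimension of the stack is one less
than that of the moduli space.

We say that a morphism of stacks is {\em bijective} if it is so on isomorphism
classes of points and on their automorphism groups.

\begin{lemma}\label{bijective}
Let $f:\fX\to\fY$ be a bijective morphism of analytic stacks, where $\fX$ has a
second countable atlas. If one of the two has finite dimension $d$, so does the
other, and $f$ induces a bijection between their $d$-dimensional irreducible
components. If $\fX$ is equidimensional, so is $\fY$.
\end{lemma}

\begin{proof}
After base change to a chart $U$ of $\fY$, the source has trivial automorphism
groups, so it has an \'etale chart $Z$. The map $Z\to U$ is surjective with
discrete fibres, hence locally finite. This gives
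$\dim_x\fX\leq\dim_{f(x)}\fY$ and, by Baire's theorem, $\dim\fX=\dim\fY$. The
last assertion follows.

Let $\fY^\circ$ be the $d$-dimensional part of the smooth locus of $\fY$, and let
$\fX^\circ$ be that of $f^{-1}(\fY^\circ)$. Both are dense and Zariski open in
the union of the $d$-dimensional components. The map $f$ sends $\fX^\circ$
homeomorphically onto an open subset of $\fY^\circ$ whose complement lies in
countably many locally closed analytic subsets of smaller dimension. Such a
complement cannot exhaust or disconnect a connected manifold. Hence $\fX^\circ$
and $\fY^\circ$ have the same connected components.
\end{proof}

\section{Multiple fibres and the Fourier-Mukai transform}

Fix an effective divisor $C\subset J(X)$, not necessarily reduced, such that the
projection $\gamma:C\to B$ is finite of degree $r$. Let
$\Nm:\Pic(C)\to\Pic(B)$ be the norm map and $\Prym(C/B)$ its full kernel.

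\subsection{Untwisting near the spectral cover}
There is no universal line bundle on $X\times_BJ(X)$. As in \cite{BM2}, however,
the obstruction disappears near $C$.

Choose a non-empty finite set of points $b_i$ containing all those with $m_b>1$.
Let $\Omega_i\subset T^*$ be a disjoint union of small discs around the points of
$C\cap\ell_{b_i}$. Choose disjoint discs $D_i\ni b_i$ over which $C$ lies in
$D_i\times\Omega_i$, and smaller closed concentric discs $D_i'$. The principal
bundle $X$ is trivial over the open Riemann surface
$B_0=B\setminus\bigcup D_i'$, so $\mathcal P$ gives a line bundle on
$\pi^{-1}(B_0)\times T^*$.

Next, choose a section $w\mapsto\tilde w$ of $\Pic^0(F_{b_i})\to T^*$ over
$\Omega_i$. Using this section and the projection $\pi^{-1}(D_i)\to F_{b_i}$,
pull back the Poincar\'e bundle of $F_{b_i}$ to $\pi^{-1}(D_i)\times\Omega_i$. On
the overlap, the two line bundles agree on every fibre, so they differ by a line
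bundle on $(D_i\setminus D_i')\times\Omega_i$. This space is Stein and has
$H^2(\,\cdot\,,\ZZ)=0$, so the difference is trivial. Gluing gives a line bundle
$\mathcal U$ on a neighbourhood of $X\times_BC$ in $X\times T^*$, which we now
fix. For a point $p\in C$ over a non-multiple fibre we put $\tilde p=p$.

\subsection{Properties of the transform}
Let $\fJ(C)$ be the stack of pure sheaves on $J(X)$ whose Fitting support is $C$.
For reduced $C$, these are the torsion-free sheaves of rank one on $C$.

\begin{definition}
A {\em parabolic sheaf} on $C$ is a sheaf $M\in\fJ(C)$ together with chains
\[
M=M_{b,0}\supset M_{b,1}\supset\dots\supset M_{b,m_b}=M(-\ell_b),\qquad b\in B.
\]
The inclusions need not be strict. For $p\in C\cap\ell_b$ and $0\leq j<m_b$, we
denote by $\gr_{p,j}M$ the stalk of $M_{b,j}/M_{b,j+1}$ at $p$. In families, $M$
and the $M/M_{b,j}$ are required to be flat. Parabolic sheaves form an algebraic
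stack $\fP(C)$.
\end{definition}

A parabolic sheaf defines a $\ZZ_m$-equivariant sheaf
\begin{equation}\label{tilde}
\widetilde M=\bigoplus_{j=0}^{m-1}z^{-j}M_{b,j}
\end{equation}
on each $\widetilde D\times T^*$. Pulling back to
$\widetilde D\times T\times T^*$ and descending, we obtain a sheaf $M_X$ on
$X\times T^*$, equal to the pullback of $M$ away from the multiple fibres. The
{\em twisted Fourier-Mukai transform} of $M$ is
\[
\Psi(M)=\mathrm{pr}_{X*}(M_X\otimes\mathcal U).
\]

\begin{theorem}\label{FM}
(i) The transform $\Psi$ is an isomorphism from $\fP(C)$ onto the stack of vector
bundles on $X$ with spectral cover $C$.

(ii) The torsion sheaf on $\Pic^0(F_b)$ corresponding to $\Psi(M)|_{F_b}$ is the
sum of the modules $\gr_{p,j}M$, placed at the distinct points
$\tilde p\otimes N^j$. In particular, $\Psi(M)|_{F_b}$ is regular if and only if
all these modules are cyclic.

(iii) For $L\in\Pic(C)$, we have
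$\det\Psi(M\otimes L)\cong\det\Psi(M)\otimes\pi^*\Nm(L)$.
\end{theorem}

\begin{proof}
We use the relative form of Mukai's theorem \cite{Mu} (see also \cite{FMW,BHT}).
For a complex space $Y$, the transform with kernel $\mathcal P$ is an equivalence
from coherent sheaves on $Y\times T^*$, finite and flat over $Y$, to bundles on
$Y\times T$ that are semistable of degree zero on each fibre. It commutes with
base change and takes the Fitting support to the spectral cover.

Assertion (i) is local on $B$, and over $B_0$ it is this theorem. Over $D=D_i$,
the pullback of $\mathcal U$ to $\widetilde D\times T\times\Omega_i$ is
$\mathcal P$ with a $\ZZ_m$-linearisation. Mukai's equivalence therefore
identifies bundles on $\pi^{-1}(D)$ with spectral cover $C$ and equivariant
sheaves on $\widetilde D\times\Omega_i$ that are flat over $\widetilde D$ and
have the pullback of $C$ as Fitting support. Such a sheaf is uniquely of the form
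\eqref{tilde}, with $M_{b,j}=(z^j\widetilde M)^{\ZZ_m}$. The same argument
applies to families. This proves (i).

For (ii), note that
$\widetilde M/z\widetilde M=\bigoplus_jz^{-j}(M_{b,j}/M_{b,j+1})$ and that
$z^{-j}$ generates the pullback of $\cO_X(jF)$.

For (iii), it suffices to take $L=\cO_C(-A)$, where $A$ is an effective Cartier
divisor avoiding the multiple fibres. At each point, $M/M(-A)$ has the same
length as $\cO_A$. Each of its composition factors, lying over $b$, contributes a
line bundle on $F_b$ to $\Psi(M)/\Psi(M(-A))$. The determinants therefore differ
by $\pi^*\cO_B(\gamma_*A)$.
\end{proof}

\section{Vector bundles without jumps}

\subsection{Parabolic sheaves on planar curves}
In this subsection, $\Sigma$ is any smooth projective surface,
$\ell\subset\Sigma$ is a smooth curve, possibly disconnected, and
$C\subset\Sigma$ is a reduced curve sharing no component with $\ell$. Fix an
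integer $m_p\geq1$ for each $p\in C\cap\ell$. Extending the previous notation,
let $\fP(C)$ be the stack of sheaves $M\in\fJ(C)$ with a filtration of each
$(M|_\ell)_p$ by submodules, with graded pieces $\gr_{p,j}M$, $0\leq j<m_p$.

Line bundles are dense in $\fJ(C)$. For simple sheaves this is \cite{AIK} and
\cite[Theorem 2.3]{MRV}. Any other sheaf on a connected $C$ is a direct sum of
sheaves on two subcurves that meet, and so is a limit of non-split extensions,
which have fewer endomorphisms. Consequently, $\fJ(C)$ has pure dimension
$-\chi(\cO_C)$, and $\Pic(C)$ permutes its components transitively.

Let $\varepsilon_1\geq\dots\geq\varepsilon_h>0$ be the non-zero multiplicities of
$C$ and its strict transforms at $p$ and at the successive points infinitely near
$p$ {\em on $\ell$}. Define $\lambda(p)$ to be the conjugate of this partition.
By Noether's formula, $|\lambda(p)|=(C\cdot\ell)_p$. If all branches of $C$ at
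$p$ are smooth, the parts of $\lambda(p)$ are their intersection numbers with
$\ell$.

\begin{definition}
A {\em weighting} at $p$ is a choice, for each index $i$, of a multiset of
$\lambda_i(p)$ elements of $\{0,\dots,m_p-1\}$.
\end{definition}

\begin{proposition}\label{planar}
The stack $\fP(C)$ has pure dimension $-\chi(\cO_C)$. The orbits of $\Pic(C)$ on
its irreducible components correspond bijectively to the choices of a weighting
at every $p\in C\cap\ell$, in such a way that the length of $\gr_{p,j}M$ is the
number of occurrences of $j$ in the weighting at $p$. On a dense open substack,
all the $\gr_{p,j}M$ are cyclic.
\end{proposition}

\begin{proof}
{\em Step 1: a lower bound.} The spaces $(M|_\ell)_p$ form vector bundles on
$\fJ(C)$, on which a local coordinate of $\ell$ acts. Inside the corresponding
bundles of flags, $\fP(C)$ is the locus of invariant flags. This is the zero
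locus of a section of the relative tangent bundle. Every component of $\fP(C)$
thus has dimension at least $-\chi(\cO_C)$.

\smallskip
{\em Step 2: blowing up.} Let $\beta:Y\to\Sigma$ be the blow-up of the $h$ points
used to define $\lambda(p)$, for every $p$. The strict transforms $C'$ and
$\ell'$ are disjoint. Over $p$ lies a chain $\Gamma_1,\dots,\Gamma_h$ of smooth
rational curves, and
\[
\beta^*C=C'+\sum_pR_p,\qquad
R_p=\sum_i(\varepsilon_1+\dots+\varepsilon_i)\Gamma_i,\qquad
C'\cdot\Gamma_i=\varepsilon_i-\varepsilon_{i+1}.
\]
We claim that $\beta^*$ and $\beta_*$ identify the sheaves in $\fJ(C)$ with the
pure sheaves $G$ with Fitting support $\beta^*C$ that satisfy
\begin{equation}\label{pullback}
\Hom(G,\cO_\Gamma(-1))=\Ext^2(G,\cO_\Gamma(-1))=0
\end{equation}
for every irreducible exceptional curve $\Gamma$.

A sheaf $M\in\fJ(C)$ has a locally free resolution of length one, which remains
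a resolution on $Y$. So $L\beta^*M=\beta^*M$ is pure with support $\beta^*C$, and
\eqref{pullback} holds by adjunction. Conversely, since
$\chi(G,\cO_\Gamma(-1))=-\beta^*C\cdot\Gamma=0$, condition \eqref{pullback} gives
$R\Hom(G,\cO_\Gamma(-1))=0$. By Orlov's blow-up theorem \cite{O}, the image of
$L\beta^*$ consists of the complexes $G$ with $R\Hom(G,\cO_{Z_i}(Z_i))=0$ for all
the divisors $Z_i=\Gamma_i+\dots+\Gamma_h$. The sheaf $\cO_{Z_i}(Z_i)$ is an
extension of $\cO_{\Gamma_i}(-1)$ by $\cO_{Z_{i+1}}(Z_{i+1})$. Hence
$G=L\beta^*M$ with $M=R\beta_*G$. As
$\beta^*\mathcal H^1(M)=\mathcal H^1(G)=0$, the complex $M$ is a sheaf. It has
Tor-dimension at most one because $G$ does, so it is pure, and its support is
$C$. This proves the claim.

\smallskip
{\em Step 3: reduction to a local problem.} A pure sheaf $G$ with support
$\beta^*C$ is canonically an extension
\begin{equation}\label{extension}
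0\to G_0\to G\to M'\to0,
\end{equation}
where $M'\in\fJ(C')$ and $G_0$ is pure with support $\sum R_p$. Between pure
sheaves whose supports share no component, $\Hom$ and $\Ext^2$ vanish, and the
dimension of $\Ext^1$ is the intersection number of the supports. Therefore
\eqref{pullback} says that $\Ext^2(G_0,\cO_\Gamma(-1))=0$ and that the connecting
map
\begin{equation}\label{connecting}
\Hom(G_0,\cO_\Gamma(-1))\to\Ext^1(M',\cO_\Gamma(-1))
\end{equation}
is injective. In particular, it implies that for all $\Gamma$
\begin{equation}\label{local}
\Ext^2(G_0,\cO_\Gamma(-1))=0,\qquad \hom(G_0,\cO_\Gamma(-1))\leq C'\cdot\Gamma.
\end{equation}

Conversely, assume \eqref{local} and let $M'$ be a line bundle. We show that the
general extension satisfies \eqref{pullback}. The conditions are open on the
vector space $\Ext^1(M',G_0)$, so we may treat one $\Gamma$ at a time. Let
$H=\bigoplus_i\cO_\Gamma(-k_i)$, with $k_i>0$, be the negative part of
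$G_0|_\Gamma$ modulo torsion. Every map $G_0\to\cO_\Gamma(-1)$ factors through
$H$, and $\Ext^1(M',G_0)\to\Ext^1(M',H)$ is surjective. In a suitable affine
coordinate $u$ on $\Gamma$, the scheme $C'\cap\Gamma$ is defined by a polynomial
$\varphi$ of degree $C'\cdot\Gamma$. A class in $\Ext^1(M',H)$ is then a tuple of
elements $\xi_i\in\CC[u]/(\varphi)$, and \eqref{connecting} becomes
\[
(P_i)\mapsto\sum_iP_i\xi_i\bmod\varphi,\qquad P_i\in\CC[u],\quad\deg P_i<k_i.
\]
Since $\sum k_i\leq\deg\varphi$, this is injective for
$\xi_i=u^{k_1+\dots+k_{i-1}}$.

Let $\fV_p$ be the stack of pure sheaves $G_0$ with support $R_p$ satisfying
\eqref{local}, together with a filtration of $G_0|_{\ell'}$ with $m_p$ steps. By
Serre duality, \eqref{local} involves only maps of $\cO_{R_p}$-modules. As
$(\Sigma,\ell,p)$ is formally a plane with a line and a point on it, $\fV_p$
depends only on $\lambda(p)$ and $m_p$.

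The extensions \eqref{extension} form a vector bundle of rank
$\sum_pC'\cdot R_p$ over $\fJ(C')\times\prod_p\fV_p$. Since line bundles are
dense in $\fJ(C')$, the open substack defined by \eqref{pullback} is dense in
this bundle. By Step 2 and the equality $M|_\ell=G_0|_{\ell'}$, the functor
$\beta_*$ gives a bijective morphism from this substack to $\fP(C)$; it commutes
with base change because $R^1\beta_*G=0$. The group $\Pic(C)$ acts trivially on
the components of $\fV_p$, and acts on $\fJ(C')$ through the surjection
$\Pic(C)\to\Pic(C')$. Moreover, $\chi(\cO_{C'})-\chi(\cO_C)$ is the sum of all
the $\binom{\varepsilon_i}2$. Lemma \ref{bijective} now yields:
\begin{itemize}
\item[(a)] $\dim\fP(C)+\chi(\cO_C)=\sum_pc(\lambda(p),m_p)$, for a universal
function $c$;
\item[(b)] the $\Pic(C)$-orbits of components of maximal dimension of $\fP(C)$
correspond to the choices of a component of maximal dimension in each $\fV_p$.
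\end{itemize}

\smallskip
{\em Step 4: a model curve.} To find $c(\lambda,m)$ and the components of maximal
dimension of $\fV_p$, we may use any curve with invariant $\lambda$. Take
$\Sigma=\mathbb P^1\times\mathbb P^1$ with coordinates $(t,w)$, let
$\ell=\{t=0\}$, and let $C$ be the union of the smooth curves
$C_i=\{t=i\,w^{\lambda_i}\}$, $i=1,2,\dots$. It meets $\ell$ only at the origin.

Write $C=C_1+C''$. Every parabolic sheaf on $C$ is canonically an extension of a
parabolic sheaf $M''$ on $C''$ by a parabolic sheaf $M^1$ on $C_1$. The group of
such extensions is a sum of local terms at the points of $C_1\cap C''$. Away from
the origin, each term has the local intersection number as its dimension. At the
origin, an extension splits as a sequence of filtered $\CC\{t\}$-modules, since
by \eqref{tilde} these are free equivariant $\CC\{z\}$-modules. The local term is
thus the cokernel of $\phi\mapsto w\phi-\phi w$, acting on the free
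$\CC\{t\}$-module of filtered $\CC\{t\}$-linear maps $M''\to M^1$. The determinant
of this operator is, up to sign, the resultant of the Weierstrass polynomials of
$C_1$ and $C''$. Its order is again the local intersection number.

The extension groups therefore have constant dimension $C_1\cdot C''$. Viewing
parabolic sheaves as sheaves on the $m$-th root stack of $(\Sigma,\ell)$, where
$\Hom(M'',M^1)$ and $\Ext^2(M'',M^1)$ vanish, we see that they form a vector
bundle over $\fP(C_1)\times\fP(C'')$. This bundle maps bijectively to $\fP(C)$.

On the smooth curve $C_i$, the sheaf $M$ is a line bundle and $M|_\ell$ is cyclic
of length $\lambda_i$. A filtration is then determined by the lengths of its
graded pieces. So $\fP(C_i)$ is a disjoint union of copies of the Picard stack of
$C_i$, indexed by the multisets of $\lambda_i$ elements of $\{0,\dots,m-1\}$. By
induction and Lemma \ref{bijective},
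\[
\dim\fP(C)=-\sum_i\chi(\cO_{C_i})+\sum_{i<j}C_i\cdot C_j=-\chi(\cO_C),
\]
and the $\Pic(C)$-orbits of components of this dimension are the weightings.
Hence $c(\lambda,m)=0$, and the components of maximal dimension of $\fV_p$ are
indexed by the weightings, with the stated lengths. Together with Step 1, (a) and
(b), this proves the first two assertions for every $C$.

\smallskip
{\em Step 5: cyclicity.} Cyclicity is an open condition. If some $\gr_{p,j}M$
were non-cyclic on a whole component, it would have everywhere a
positive-dimensional family of maximal submodules. Inserting these into the
filtration would give a family of dimension greater than $-\chi(\cO_C)$ in the
stack defined with $m_p+1$ in place of $m_p$. This contradicts the first
assertion.
\end{proof}

\subsection{Fixing the determinant}
We return to $C\subset J(X)$, and let $\delta$ be compatible with $C$. By section
\ref{fibres} and Theorem \ref{FM} (ii), there is a unique
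$\omega_b(\delta)\in\ZZ/m_b$ such that
\begin{equation}\label{omega}
\delta|_{F_b}\cong N^{\omega_b(\delta)}\otimes
\bigotimes_{p\in C\cap\ell_b}\tilde p^{\,(C\cdot\ell_b)_p}.
\end{equation}
Let $\fP^\delta\subset\fP(C)$ be the open and closed substack on which
\[
\sum_{p\in C\cap\ell_b}\ \sum_jj\cdot\mathrm{length}(\gr_{p,j}M)\equiv\omega_b(\delta)
\pmod{m_b}\quad\text{for all }b.
\]
It consists exactly of those $M$ for which $\det\Psi(M)\otimes\delta^{-1}$ comes
from $B$. We thus have a holomorphic map
\[
\partial:\fP^\delta\to\Pic(B),\qquad M\mapsto\pi_*(\det\Psi(M)\otimes\delta^{-1}),
\]
whose fibre over the origin is $\fM(\delta,C)$. By Theorem \ref{FM} (iii), it is
equivariant with respect to $\Nm$. The map $\Pic^0(C)\to\Pic^0(B)$ is surjective,
because $\Nm(\gamma^*L)=L^r$. Its local sections make $\partial$ locally trivial.

For reduced $C$, a {\em weighting over $b$} is a choice $a$ of a weighting at
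every $p\in C\cap\ell_b$, with $\ell=\ell_b$ and $m_p=m_b$. We write
$|a|\in\ZZ/m_b$ for the sum of all its entries.

\begin{proposition}\label{nojumps}
Suppose that $C$ is reduced.

(i) The stack $\fM(\delta,C)$ has pure dimension $-\chi(\cO_C)-g$. The bundles
that are regular on finitely many given fibres $F_b$ form a dense Zariski open
substack.

(ii) The group $\pi_0\Prym(C/B)$ acts freely on the irreducible components of
$\fM(\delta,C)$. The orbits correspond to the collections of weightings $(a_b)$
with $|a_b|=\omega_b(\delta)$ for all $b$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{planar}, taking for $\ell$ the union of the $\ell_b$ that
correspond to the multiple fibres and to the given ones. The regular locus is
dense in $\fP^\delta$ and $\Pic(C)$-invariant, so (i) follows from the local
triviality of $\partial$.

As $C$ is reduced, $\Nm:\Pic(C)\to\Pic(B)$ is surjective. Hence $\fP^\delta$ is
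the quotient of $\Pic(C)\times\fM(\delta,C)$ by $\Prym(C/B)$. The orbits of
$\Prym(C/B)$ on the components of $\fM(\delta,C)$ thus correspond to those of
$\Pic(C)$ on the components of $\fP^\delta$, which are given by Proposition
\ref{planar}.

It remains to prove freeness. Let $\nu:C^\nu\to C$ be the normalisation and put
$M^\nu=\nu^*M/\text{torsion}$. By generic flatness, $M^\nu\in\Pic(C^\nu)$ varies
holomorphically on a dense Zariski open substack of $\fP^\delta$. We may take this
substack to be $\Pic(C)$-invariant, so that it meets $\fM(\delta,C)$ densely.
Give $\nu_*M^\nu$ the filtrations concentrated in degree $j=0$. The determinants
of $\Psi(M)$ and $\Psi(\nu_*M^\nu)$ differ by a divisor supported on the multiple
fibres and on the fibres over the singular points of $C$. Moreover, the proof of
Theorem \ref{FM} (iii) shows that $\det\Psi(\nu_*L)\otimes\pi^*\Nm(L)^{-1}$ is
independent of $L\in\Pic(C^\nu)$. So $\Nm(M^\nu)$ takes only countably many values
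on $\fM(\delta,C)$.

For $M$ general in a given component, $M^\nu$ therefore stays in a single coset
of the identity component of $\Prym(C^\nu/B)$. If $L\in\Prym(C/B)$ preserves the
given component, then $\nu^*L$ lies in that identity component. Since
$\nu^*:\Prym(C/B)\to\Prym(C^\nu/B)$ is surjective with connected kernel, $L$ lies
in the identity component of $\Prym(C/B)$.
\end{proof}

The finiteness of the number of orbits characterises reduced curves.

\begin{proposition}\label{nonreduced}
If $C$ is not reduced, then $\Prym(C/B)$ has infinitely many orbits on the
irreducible components of $\fM(\delta,C)$, for every compatible $\delta$.
\end{proposition}

\begin{proof}
Let $\fJ^\circ\subset\fJ(C)$ be the open substack of sheaves that are invertible
on $C$ outside a finite set avoiding the multiple fibres. A parabolic structure on
such a sheaf is determined by the lengths of its graded pieces, and these can be
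chosen freely subject to their sums. So $\fP^\delta$ contains a copy of
$\fJ^\circ$ as an open substack.

We first show that $\dim\fJ^\circ\leq-\chi(\cO_C)$. Near a given $M$, take $H$
sufficiently ample and put $n=\chi(\cO_C(H))-\chi(M)$. By duality on the
Gorenstein curve $C$, the spaces $\Hom(M,\cO_C(H))$ form a vector bundle of rank
$n+\chi(\cO_C)$. The general element of each fibre is injective, and the
injections form an open subset of the Hilbert scheme of $n$ points on $C$. This
scheme has dimension at most $n$, since the subschemes of length $k$ supported at
one point of a smooth surface depend on $k-1$ parameters \cite{Bri}. The bound
follows.

Now let $Z$ be a set of $k$ points on a multiple component of $C$, away from the
multiple fibres. The ideal $I_Z\subset\cO_C$ fails to be invertible exactly along
$Z$. The sheaves locally isomorphic to it are the twists $I_Z\otimes L$, and they
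form a stack of dimension
\[
-\chi(\mathcal End(I_Z))\geq-\chi(\mathcal Hom(I_Z,\cO_C))=-\chi(\cO_C)-k.
\]
Letting $Z$ vary, we obtain a component of $\fP^\delta$ whose general member
fails to be invertible at exactly $k$ points. Adding a point to $Z$ lowers
$\deg\partial(I_Z)$ by one, and twists from $B$ change it by arbitrary multiples
of $r$. For all $k$ in one residue class modulo $r$, we can thus choose this
component over $\Pic^0(B)$. By local triviality, its fibre is a non-empty union
of components of $\fM(\delta,C)$ with the same property. The number $k$ is
preserved by $\Prym(C/B)$.
\end{proof}

\begin{note}
The dimension formula can fail as well. If $g\geq2$ and $C=r(B\times\{0\})$ with
$r\geq2$, the bundles pulled back from $B$ give a substack of $\fM(\cO_X,C)$ of
dimension $(r^2-1)(g-1)-1$, whereas $-\chi(\cO_C)-g=(r-1)(g-1)-1$.
\end{note}

\section{The geometry of a jump}

In this section we fix a fibre $F=F_b$, multiple or not, with ideal sheaf $I$,
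and a bundle $E'$ of rank $r$ without jumps. We put $V=E'|_F$.

\subsection{Jumping sequences}
For a coherent sheaf $Q$ supported on $F$, set
\[
W_k=(I^{k-1}Q/I^kQ)\otimes N^{k-1}.
\]
Multiplication gives surjections $Q|_F=W_1\to W_2\to\dots\to W_s$, where $W_s$ is
the last non-zero term. The {\em type} of $Q$ is the sequence of pairs
$(n_k,d_k)=(\rk W_k,\deg W_k)$.

\begin{definition}
A {\em jumping sequence} of multiplicity $\mu$ in rank $r$ is a sequence
$\sigma=((n_1,d_1),\dots,(n_s,d_s))$ of pairs of positive integers such that
\[
r>n_1\geq\dots\geq n_s,\qquad d_k\geq d_{k+1}\text{ whenever }n_k=n_{k+1},\qquad
\sum_kd_k=\mu.
\]
We put $n(\sigma)=\sum_kn_k$. For $\mu=0$ the sequence is empty.
\end{definition}

Equivalently, $\sigma$ is a partition of $\mu$ whose parts $d_k$ carry colours
$n_k\in\{1,\dots,r-1\}$. The type of a pure positive quotient $Q$ of $E'$ is a
jumping sequence of multiplicity $\chi(Q)$. Indeed, the $W_k$ are non-zero
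positive quotients of $V$, so $d_k>0$ and $n_k<r$; and $n_s>0$ because $W_s$ is a
twist of a subsheaf of $Q$. The kernel $E$ of $E'\to Q$ satisfies
\begin{equation}\label{det}
\det E'\cong\det E\otimes\cO_X(n(\sigma)F).
\end{equation}

\begin{note}
In rank two, over a smooth fibre, the bundles $E(kF)\cap E'$ are twists of the
successive allowable elementary modifications of $E$. Hence $(d_1,\dots,d_s)$ is
the jumping sequence of \cite{BM2}.
\end{note}

Let $\fN_\sigma$ be the algebraic stack of sheaves of type $\sigma$ on the
projective scheme $sF$, where the $W_k$ are required to be flat in families. The
first assertion of the next lemma is a case of the Jordan stratification of
\cite{MS}; we include the argument because it also gives the other two.

\begin{lemma}\label{jordan}
Let $\sigma$ be a non-empty jumping sequence. The stack $\fN_\sigma$ is smooth
and irreducible of dimension zero. Its general member is pure. Every chain of
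surjections $W_1\to\dots\to W_s$ of sheaves on $F$ with ranks and degrees
$\sigma$ comes from a member of $\fN_\sigma$.
\end{lemma}

\begin{proof}
Coherent sheaves of given rank and degree on the elliptic curve $F$ form a smooth
irreducible stack of dimension zero. Its general member is a vector bundle if the
rank is positive, and the structure sheaf of a reduced divisor otherwise. This
settles the case $s=1$, and we argue by induction on $s$.

By \eqref{chart}, a sheaf $Q$ supported on $F$ is a coherent sheaf $\cG$ on $F$
with a nilpotent map $\theta:\cG\to\cG\otimes N$. It is pure if and only if
$\ker\theta$ is torsion-free. The image $\cG'$ of $\theta$ carries an induced map
$\theta':\cG'\otimes N^{-1}\to\cG'$, and its type $\sigma'$ is $\sigma$ with the
first term removed. The cokernel of $\theta'$ is $W_2$. Since $\deg N=0$, the
kernel $K$ of $\theta'$ has the same rank and degree as $W_2$. To recover $Q$ from
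$(\cG',\theta')$ is to factor $\theta'$ as an injection
$\cG'\otimes N^{-1}\to\cG$ followed by a surjection $\cG\to\cG'$. This amounts to
choosing, in turn:
\begin{enumerate}
\item a sheaf $A$ of rank $n_1-n_2$ and degree $d_1-d_2$;
\item an extension $0\to A\to W_1\to W_2\to0$;
\item an extension $\cG$ of $W_1$ by $\cG'\otimes N^{-1}$, with an isomorphism
between its pushout to $\im\theta'$ and the pullback to $W_1$ of
$0\to\im\theta'\to\cG'\to W_2\to0$.
\end{enumerate}
Since $\Ext^2$ vanishes on $F$, the choices in (2) form a vector bundle stack of
rank $-\chi(W_2,A)$. For the same reason, the choices in (3) exist, and form a
torsor under the vector bundle stack of extensions of $W_1$ by $K$, of rank
$-\chi(W_1,K)$. The Euler form of $F$ is alternating, so these ranks add up to
$-\chi(W_2,W_1)-\chi(W_1,W_2)=0$. This proves the first and third assertions.

The snake lemma gives an extension $0\to K\to\ker\theta\to A\to0$. Changing the
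choice (3) by $\xi\in\Ext^1(W_1,K)$ changes its class by the restriction of $\xi$
to $A$, so every class in $\Ext^1(A,K)$ occurs. By induction we may assume that
$K$ is a vector bundle, of rank $n_2>0$. For general $A$, the general extension
of $A$ by $K$ is then locally free. So the open substack of pure sheaves is
non-empty.
\end{proof}

\subsection{Existence and classification of jumps}
Recall the function $\rho_V$ from \eqref{rho}.

\begin{lemma}\label{chains}
Let $\sigma$ be a jumping sequence. There is a chain of surjections
$V\to W_1\to\dots\to W_s$, with $W_k$ positive of rank $n_k$ and degree $d_k$, if
and only if
\begin{equation}\label{criterion}
n_k<\rho_V(d_k)\quad\text{for all }k.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the chain exists. Let $V'$ be a semistable quotient of $V$ of degree
zero through which $V\to W_k$ factors, and of minimal rank with this property.
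Then $\Hom(L,V')\to\Hom(L,W_k)$ is injective for all $L\in\Pic^0(F)$. Hence
$\hom(L,V')\leq d_k$ by \eqref{vanishing}. The torsion sheaf of $V'$ is thus a
quotient of that of $V$ whose stalks have at most $d_k$ generators, and so
$\rk V'\leq\rho_V(d_k)$. Also $\rk V'>n_k$, for otherwise $V'\cong W_k$, which has
positive degree.

For the converse, put $h_j=\min\{d:\rho_V(d)\geq j\}$ for $1\leq j\leq r$. List
the cyclic summands, of lengths $\kappa_i(L)$, in order of increasing $i$, and
build each of them up one unit of length at a time. This gives surjections
$V=V_r\to\dots\to V_1$, where $V_j$ is semistable of rank $j$ and degree zero,
and $\hom(V_j,L)\leq h_j$ for all $L\in\Pic^0(F)$.

We construct invertible subsheaves $A_j\subset V_j$ of degree $-h_j$, with
$A_{j+1}$ mapping into $A_j$, such that
\[
\Hom(V_j,L)\to\Hom(A_j,L)\quad\text{is injective for all }L\in\Pic^0(F).
\]
Take for $A_1$ any subsheaf of degree $-1$. Given $A_j$, let $L_0$ be the kernel
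of $V_{j+1}\to V_j$ and choose $A\subset A_j$ of degree $-h_{j+1}$. As
$\Ext^1(A,L_0)=0$, the sheaf $A$ lifts to $V_{j+1}$. A map $V_{j+1}\to L$ that is
non-zero on $L_0$ forces $L\cong L_0$ and splits the extension. So if the
extension does not split, any lift can serve as $A_{j+1}$. If
$V_{j+1}=V_j\oplus L_0$, then $\hom(V_j,L_0)<h_{j+1}=\hom(A,L_0)$. We then take a
lift whose component $A\to L_0$ is not the restriction of a map $V_j\to L_0$.

For $1\leq n<r$, let $K^{(n)}\subset V$ be the inverse image of $A_{n+1}$. Then
$K^{(r-1)}\subset\dots\subset K^{(1)}$, and $V/K^{(n)}=V_{n+1}/A_{n+1}$ is positive
of rank $n$ and degree $h_{n+1}$. Condition \eqref{criterion} means that
$d_k\geq h_{n_k+1}$. Starting from $K_0=0$ and $n_0=r$, choose successively
\[
K_{k-1}\subset K_k\subset K^{(n_k)},\qquad
\mathrm{length}(K^{(n_k)}/K_k)=d_k-h_{n_k+1}.
\]
This is possible: if $n_k<n_{k-1}$, then $K^{(n_k)}/K_{k-1}$ has positive rank,
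and otherwise it has finite length $d_{k-1}-h_{n_k+1}\geq d_k-h_{n_k+1}$. Each
$W_k=V/K_k$ is an extension of a positive sheaf by a sheaf of finite length, so
these sheaves form the required chain.
\end{proof}

\begin{theorem}\label{jumps}
Let $\sigma$ be a jumping sequence of multiplicity $\mu$, and let
$\mathcal Q_{b,\sigma}(E')$ be the space of pure positive quotients of $E'$ of
type $\sigma$ supported on $F_b$.

(i) This space is non-empty if and only if \eqref{criterion} holds. In
particular, it is non-empty whenever $V$ is regular.

(ii) If non-empty, it is a smooth connected quasi-projective variety of dimension
$r\mu$.

(iii) If $E'$ varies in a holomorphic family, these spaces form a smooth family
over the base.
\end{theorem}

\begin{proof}
We may assume $\mu>0$. By the flattening stratification,
$\mathcal Q_{b,\sigma}(E')$ is locally closed in a Quot scheme of the algebraic
bundle $E'|_{sF}$. Let $\fN^+_\sigma\subset\fN_\sigma$ be the open substack of
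positive sheaves. For $Q\in\fN^+_\sigma$, the filtration by the $I^kQ$ and
\eqref{vanishing} show that $E'^*\otimes Q$ has no higher cohomology and that
$\hom(E',Q)=r\mu$. The pairs $(Q,\phi:E'\to Q)$ thus form a vector bundle of rank
$r\mu$ over $\fN_\sigma^+$. For a family with base $Y$, they form a vector bundle
over $Y\times\fN^+_\sigma$. The space $\mathcal Q_{b,\sigma}(E')$ is the Zariski
open substack on which $Q$ is pure and $\phi$ is surjective. So (ii) and (iii)
follow from Lemma \ref{jordan}.

Condition \eqref{criterion} is necessary by Lemma \ref{chains}. If it holds,
Lemmas \ref{chains} and \ref{jordan} give $Q\in\fN_\sigma^+$ with a surjection
$V\to Q|_F$. Since $IQ$ is positive, this lifts to a map $E'\to Q$, which is
surjective by Nakayama's lemma. The locus where $\phi$ is surjective is thus
non-empty, and by irreducibility it meets the locus where $Q$ is pure.
\end{proof}

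\section{Classification of vector bundles}

Let $S=C+\sum_b\mu_b\ell_b$ be an effective divisor on $J(X)$ whose horizontal
part $C$ has degree $r\geq2$ over $B$, and let $\delta$ be compatible with $C$.
For a collection $\sigma=(\sigma_b)$ of jumping sequences of multiplicities
$\mu_b$, put
\[
\delta_\sigma=\delta\otimes\cO_X\Big(\sum_bn(\sigma_b)F_b\Big).
\]
If $C$ is reduced, let $\mathcal T_b$ be the finite set of pairs $(a,\sigma_b)$,
where $a$ is a weighting over $b$, $\sigma_b$ is a jumping sequence of
multiplicity $\mu_b$, and
\[
|a|\equiv\omega_b(\delta)+n(\sigma_b)\pmod{m_b}.
\]
It has a single element when $m_b=1$ and $\mu_b=0$. Finally, let $c_e(\omega)$ be
the sum of the $\omega$-th powers of the primitive $e$-th roots of unity.

\begin{theorem}\label{main}
(i) The vector bundles on $X$ with determinant $\delta$ and spectral cover $S$
are precisely the kernels
\[
E=\ker\Big(\Psi(M)\to\bigoplus_bQ_b\Big).
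\]
Here $\sigma$ is a collection of jumping sequences of multiplicities $\mu_b$, $M$
is a parabolic sheaf on $C$ with $\det\Psi(M)\cong\delta_\sigma$, and $Q_b$ is a
point of the manifold $\mathcal Q_{b,\sigma_b}(\Psi(M))$ of Theorem \ref{jumps}.
The bundle $E$ determines these data up to isomorphism.

(ii) If $C$ is reduced, then $\fM(\delta,S)$ is non-empty and has pure dimension
$-\chi(\cO_S)-g$. Its irreducible components are in bijection with
\[
\pi_0\Prym(C/B)\times\prod_{b\in B}\mathcal T_b.
\]

(iii) With $C$ reduced, let $\lambda_1,\dots,\lambda_k$ be all the parts of the
partitions $\lambda(p)$, $p\in C\cap\ell_b$. Put $m=m_b$ and
$\omega=\omega_b(\delta)$. Then $|\mathcal T_b|$ is the coefficient of
$q^{\mu_b}$ in
\[
\frac1m\sum_{e\,|\gcd(m,\lambda_1,\dots,\lambda_k)}c_e(\omega)\,
\prod_{i=1}^k\binom{(\lambda_i+m)/e-1}{\lambda_i/e}\,
\prod_{d\geq1}\frac{1-q^d}{(1-q^{ed})^{r/e}}.
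\]

(iv) If $S=C$ is smooth and connected, the moduli space of bundles with
determinant $\delta$ and spectral cover $C$ is a disjoint union of
$\prod_b|\mathcal T_b|$ copies of $\Prym(C/B)$. In this case the $\lambda_i$ are
the ramification indices of $C$ over $b$.
\end{theorem}

\begin{proof}
Part (i) follows from Proposition \ref{hull}, Theorem \ref{FM} and \eqref{det}.

For (ii), let $\fX_\sigma$ be the stack of the data in (i) with a given $\sigma$.
By Theorem \ref{jumps}, the projection $\fX_\sigma\to\fM(\delta_\sigma,C)$ is
smooth, and its non-empty fibres are connected of dimension $r\sum\mu_b$. Its
image contains the bundles that are regular on every $F_b$ with $\mu_b>0$. These
form a dense Zariski open substack by Proposition \ref{nojumps}. The irreducible
components of $\fX_\sigma$ therefore correspond to those of
$\fM(\delta_\sigma,C)$, and all have dimension
\[
-\chi(\cO_C)-g+r\sum_b\mu_b=-\chi(\cO_S)-g,
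\]
which does not depend on $\sigma$. The kernel of the universal quotient defines a
morphism $\coprod_\sigma\fX_\sigma\to\fM(\delta,S)$, which is bijective by
Proposition \ref{hull}. By Lemma \ref{bijective}, the target has the same pure
dimension and the same components as the source. Since
$\omega_b(\delta_\sigma)=\omega_b(\delta)+n(\sigma_b)$, Proposition \ref{nojumps}
gives the stated list. Each $\mathcal T_b$ is non-empty: jumping sequences of
every multiplicity exist because $r\geq2$, and changing one entry of $a$ makes
$|a|$ arbitrary.

For (iii), orthogonality of characters gives
\[
|\mathcal T_b|=\frac1m\sum_{\zeta^m=1}\zeta^{-\omega}
\Big(\sum_a\zeta^{|a|}\Big)\Big(\sum_{\sigma_b}\zeta^{-n(\sigma_b)}\Big).
\]
Let $\zeta$ have order $e$. The sum over $a$ is the product over $i$ of the
coefficients of $x^{\lambda_i}$ in
\[
\prod_{j=0}^{m-1}(1-\zeta^jx)^{-1}=(1-x^e)^{-m/e}.
\]
It vanishes unless $e$ divides every $\lambda_i$, and it is then the stated
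product of binomial coefficients. In that case $e$ divides $r=\sum\lambda_i$. A
jumping sequence is a finite multiset of pairs $(n,d)$ with $1\leq n<r$ and
$d\geq1$. So the sum over $\sigma_b$ is the coefficient of $q^{\mu_b}$ in
\[
\prod_{d\geq1}\prod_{n=1}^{r-1}\frac1{1-\zeta^{-n}q^d}
=\prod_{d\geq1}\frac{1-q^d}{(1-q^{ed})^{r/e}}.
\]

In case (iv), $M$ is a line bundle and its filtrations are determined by the
weightings. Thus $\fP^\delta$ is a disjoint union of $\prod_b|\mathcal T_b|$
copies of the Picard stack of $C$. On each copy, $\partial$ is a translate of
$\Nm$ by Theorem \ref{FM} (iii).
\end{proof}

\begin{remark}
Suppose that $C$ is integral. A saturated subsheaf of $E$ is a bundle whose
horizontal spectral cover is contained in $C$, so $E$ has no subsheaf of
intermediate rank. All the bundles in $\fM(\delta,S)$ are then simple, and their
moduli space has pure dimension $p_a(S)-g$. The order $\kappa$ of
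$\pi_0\Prym(C/B)$ is the index of the image of $H_1(C^\nu,\ZZ)$ in $H_1(B,\ZZ)$.
If $X$ has no multiple fibres, the number of irreducible components is
$\kappa\prod_bp_{r-1}(\mu_b)$.
\end{remark}

\begin{remark}\label{ranktwo}
Let $r=2$ and let $S=C$ be smooth and connected. If $b$ is not a branch point,
then $|\mathcal T_b|=m_b$, in agreement with \cite[Section 4.2]{BM2}. If $b$ is a
branch point, then
\[
|\mathcal T_b|=\begin{cases}
(m_b+1)/2&\text{if $m_b$ is odd},\\
m_b/2+1&\text{if $m_b$ and $\omega_b(\delta)$ are even},\\
m_b/2&\text{if $m_b$ is even and $\omega_b(\delta)$ is odd},
\end{cases}
\]
whereas such a fibre contributes the factor $1$ in \cite{BM2}. The reason for the
difference is that the pullback of $C$ to $\widetilde D\times T^*$ is the singular
curve $w^2=z^{m_b}$. The bundles constructed in \cite{BM2} are direct images of
line bundles on the normalisation of $X\times_BC$, so for them $\widetilde M$ is
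a module over the normalisation of this curve. The other equivariant torsion-free
modules of rank one, such as the structure sheaf, also give vector bundles with
spectral cover $C$.
\end{remark}

\end{document}
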